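\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Chr}{\operatorname{Ch}^{\mathrm{rel}}}
\DeclareMathOperator{\gr}{gr}
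\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\title[Bernstein-Sato ideals on the diagonal]{Bernstein-Sato ideals on the diagonal: a direct proof of Wu's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu proved that if $\shD_X[\bs]\bff^\bs$ is Cohen-Macaulay, then the zero locus of the Bernstein-Sato ideal of $\bff=(f_1,\dots,f_r)$ meets the diagonal exactly in the roots of the $b$-function of $f_1\cdots f_r$. We give a simpler proof, in both the algebraic and the analytic setting. The hypothesis is used once, to kill one Tor group. This lets us lift Bernstein's equation modulo a maximal ideal. We conclude with a Nakayama lemma, which we reduce to the commutative one. The proof needs neither induction on $r$ nor the theory of pure modules.
\end{abstract}

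\maketitle

\section{Introduction}
\subsection{Bernstein-Sato ideals and the diagonal}
Fix nonzero regular functions $f_1,\dots,f_r$ on a smooth complex algebraic variety $X$ of dimension $n$, or nonzero germs of holomorphic functions on a complex manifold $X$ of dimension $n$. These are the two settings of \cite[\S3.1]{Wu}; germs may be taken at a point or along a compact set. Put $f=f_1\cdots f_r$, $R=\C[\bs]=\C[s_1,\dots,s_r]$, $\one=(1,\dots,1)$ and $\bff^\bs=\prod_i f_i^{s_i}$. We work with the $\shD_X[\bs]$-modules
\[
\cL=\sO_X[1/f][\bs]\,\bff^\bs,\qquad
\cM=\shD_X[\bs]\bff^\bs\subseteq\cL,\qquad
\cQ=\cM/\shD_X[\bs]\bff^{\bs+\one}.
\]
The \emph{Bernstein-Sato ideal} is $B_\bff=\Ann_R\cQ$, and its local version at $x$ is $B_{\bff,x}=\Ann_R\cQ_x$. The same construction for the single function $f$ gives ideals $B_f$ and $B_{f,x}=(b_{f,x})$ of $\C[s]$, generated by the global and local $b$-functions.

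Let $\delta\colon\C\to\C^r$ send $a$ to $(a,\dots,a)$. Setting every $s_i$ equal to $s$ in an equation $b(\bs)\bff^\bs=P(\bs)\bff^{\bs+\one}$ shows that the zero loci satisfy
\begin{equation}\label{eq:easy}
Z(B_f)\subseteq\delta^{-1}(Z(B_\bff)).
\end{equation}
One calls $\cM$ \emph{Cohen-Macaulay} if $\mathcal{E}xt^k_{\shD_X[\bs]}(\cM,\shD_X[\bs])$ is nonzero for only one $k$. Our purpose is to give a simpler proof of the main theorem of \cite{Wu}.

\begin{theorem}[{Wu \cite[Theorem 1.1]{Wu}}]\label{thm:main}
If $\cM$ is Cohen-Macaulay, then
\[\delta^{-1}(Z(B_\bff))=Z(B_f).\]
\end{theorem}

The argument runs as follows. Let $a\notin Z(B_f)$ and let $\fm\subset R$ be the ideal of $\delta(a)$. Duality for ordinary holonomic modules turns the hypothesis into $\Tor_1^R(R/\fm,\cM)=0$. Because of this vanishing, Bernstein's equation for $f^s$ remains true for $\bff^\bs$ modulo $\fm\cM$, so $\cQ=\fm\cQ$. A Nakayama lemma then gives $B_\bff\not\subseteq\fm$.

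\subsection{Earlier work}
Wu's proof \cite[\S4]{Wu} merges two functions at a time, and must show that the Cohen-Macaulay property survives each merger. Each step uses the purity of $\cQ$, the equidimensionality of $Z(B_\bff)$, and \cite[Lemmas 3.4.1 and 3.4.2]{BVWZ}. These rest on Maisonobe's structure theorems \cite{Mai} and on the existence of good filtrations with pure graded module, from the theory of Auslander regular rings. We assume none of these results. Like Wu, we use Sabbah's existence theorem (Theorem \ref{thm:sabbah}). Our other inputs are standard algebra and analytic geometry, and three classical facts about holonomic modules without parameters.

The specialization \eqref{eq:easy} was studied by Budur \cite{Bud}, who also pointed out the need for a Nakayama lemma for $\cQ$. Bath \cite{Bath1,Bath2} proved specialization results under geometric hypotheses such as tameness. The work closest to ours is that of van der Veer \cite[Theorems E and F]{vdV}, extended from $\C^n$ to smooth affine varieties by Guo and Xiang \cite[\S4]{GX}. He proves a Nakayama lemma for relative holonomic modules, by repeated purification and the filtrations just mentioned. He deduces, with no Cohen-Macaulay hypothesis, that a point $a\in\delta^{-1}(Z(B_\bff))$ lies in $Z(B_f)$ if none of $a-1,a-2,\dots$ lies in $\delta^{-1}(Z(B_\bff))$. We follow him in passing to the diagonal in one step, controlling the error by translates of $B_\bff$, and ending with Nakayama's lemma.

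Monteiro Fernandes and Sabbah \cite[\S1]{MFS} have a Nakayama lemma for modules with holomorphic parameters, and we take from them the idea of working along one stratum of the support. The link between duality and flatness behind Lemma \ref{lem:tor} also appears there and in \cite{FMF}. Proposition \ref{prop:ch} is due to Maisonobe. Our contribution lies in the proofs: the use of the hypothesis through a single Tor group, the proof of Nakayama's lemma by finiteness over a commutative subring, and the deduction of Maisonobe's statement from one generic fiber.

\subsection{}
Section \ref{sec:rel} proves two general statements about $\shD_X[\bs]$-modules. Section \ref{sec:M} shows that they apply to $\cM$ and $\cQ$. Section \ref{sec:diag} contains the proof of Theorem \ref{thm:main}.

\section{Relative $\shD$-modules and their fibers}\label{sec:rel}
\subsection{Conventions}
Until the proof of Theorem \ref{thm:main}, $X$ is a complex manifold, which we shrink around a fixed point $x$ when convenient. We write $D=\shD_{X,x}$ and $A=D[\bs]$. The three classical facts are the following.
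\begin{itemize}
\item[(H1)] If $\cH$ is a holonomic $\shD_X$-module, then $\Ext^p_D(\cH_x,D)=0$ for $p\ne n$, and $\Ext^n_D(\cH_x,D)=0$ only if $\cH_x=0$ \cite[\S2.6 and Chapter 4]{HTT}.
\item[(H2)] The characteristic variety of a holonomic module is a closed conic Lagrangian analytic subset of $T^*X$. Any such set lies in the union of the conormal bundles $T^*_SX$ of the strata $S$ of some Whitney stratification \cite[Appendix E]{HTT}.
\item[(H3)] If a coherent $\shD_X$-module $\cH$ is holonomic away from $(f=0)$, then $\cH[1/f]$ is holonomic \cite{Kas}.
\end{itemize}

Filter $\shD_X[\bs]$ by order, with $R$ in order zero. A coherent $\shD_X[\bs]$-module $\cN$ has analytic support in $X$ and locally has good filtrations. The annihilator of $\gr\cN$ defines the \emph{relative characteristic variety} $\Chr(\cN)\subseteq T^*X\times\C^r$, which does not depend on the filtration (see \cite[\S1]{Mai}). We need only its formal properties. It lies over $\supp\cN$, its fibers over $T^*X$ are Zariski closed, and it can only shrink on passing to a coherent subquotient. A section of $\gr\shD_X[\bs]=\sO_X[\xi,\bs]$ that vanishes on it acts nilpotently on each stalk of $\gr\cN$; to see this, homogenize in $(\xi,\bs)$ and apply R\"uckert's Nullstellensatz.

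\begin{definition}
A coherent $\shD_X[\bs]$-module $\cN$ is \emph{bounded by a Lagrangian} if $\Chr(\cN)\subseteq\Lambda\times\C^r$ for some closed conic Lagrangian analytic subset $\Lambda\subseteq T^*X$.
\end{definition}

For the rest of this section, $\cN$ is bounded by a Lagrangian $\Lambda$, and $\fm\subset R$ is the ideal of a point $\alpha\in\C^r$.

\subsection{Duality}
\begin{lemma}\label{lem:tor}
If $\Ext^k_A(\cN_x,A)=0$ for all $k>n$, then $\Tor_1^R(R/\fm,\cN_x)=0$.
\end{lemma}
\begin{proof}
Identify $D$ with $A/\fm A$. The Koszul complex of $s_1-\alpha_1,\dots,s_r-\alpha_r$ is a finite free resolution of $D$ over $A$, so the hypothesis gives $\Ext^{n+1}_A(\cN_x,D)=0$.

The Koszul homology sheaves of $\cN$ are killed by $\fm$ and are coherent subquotients of finite sums of copies of $\cN$. Hence they are coherent over $\shD_X$ with characteristic variety in $\Lambda$, that is, they are holonomic. Their stalks at $x$ are $T_q=\Tor^R_q(R/\fm,\cN_x)=\Tor_q^A(D,\cN_x)$. By (H1), the change of rings spectral sequence
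\[
\Ext^p_D(T_q,D)\Longrightarrow\Ext^{p+q}_A(\cN_x,D)
\]
is concentrated in the column $p=n$. Thus $\Ext^n_D(T_1,D)=0$, and $T_1=0$ by (H1).
\end{proof}

\subsection{Nakayama's lemma}
The module $\cN_x$ is rarely finite over $R$. At a well-chosen nearby point, however, the part of $\cN$ that matters is finite over a larger commutative ring.

\begin{prop}\label{prop:nak}
If $\cN_x=\fm\cN_x$, then $\cN_x$ is killed by some $c\in R\setminus\fm$.
\end{prop}
\begin{proof}
We may assume $\cN=\fm\cN$ on $X$. Descending chains of analytic sets are stationary on relatively compact subsets \cite[Chapter 5]{GR}. So, after shrinking $X$, we can choose $c\in R\setminus\fm$ for which $Y=\supp(c\cN)$ is minimal. Suppose that $Y\neq\emptyset$.

Stratify $X$ as in (H2), let $S$ be a stratum of largest dimension meeting $Y$, and take $y\in S\cap Y$. Near $y$ all other strata have larger dimension, so they miss $Y$. Therefore $\Chr(c\cN)\subseteq T^*_SX\times\C^r$ near $y$. Choose coordinates $(z,w)$ centered at $y$ with $S=(z=0)$, and let $\zeta,\eta$ be the symbols of $\partial_z,\partial_w$. Then $T^*_SX=(z=\eta=0)$.

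Put $N=c\cN_y$. A power of the ideal $(z,\eta)$ kills $\gr N$, so $\gr N$ is finitely generated over $\C\{w\}[\zeta,\bs]$. Lifting generators, we see that $N$ is finitely generated over the \emph{commutative} ring
\[
C=\C\{w\}[\partial_z,\bs]\subseteq\shD_{X,y}[\bs].
\]
Since $N=\fm N$, the usual Nakayama lemma gives $P\in1+\fm C$ with $PN=0$.

Write $P=\sum_iP_ic_i$, with $c_i\in R$ and with $P_i\in\shD_{X,y}$ linearly independent over $\C$. The ring $\shD_{X,y}$ is simple with center $\C$. By Jacobson's density theorem, applied to $\shD_{X,y}$ as a bimodule over itself, each $c_i$ lies in the two-sided ideal generated by $P$. Hence each $c_i$ kills $N$. As $P(\alpha)=1$, some $c_i$ is not in $\fm$. For this $i$ we have $\supp(c_ic\cN)\subseteq Y\setminus\{y\}$, contradicting minimality. So $Y=\emptyset$ and $c\cN=0$.
\end{proof}

\section{The module generated by $\bff^\bs$}\label{sec:M}
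\subsection{Clearing poles}
\begin{theorem}[Sabbah \cite{Sab}; see also \cite{Gyo}]\label{thm:sabbah}
The ideal $B_{\bff,x}$ contains a finite product $b(\bs)$ of factors $l_1s_1+\dots+l_rs_r+\gamma$ with $(l_1,\dots,l_r)\in\Z^r_{\ge0}\setminus\{0\}$ and $\gamma\in\C$.
\end{theorem}

We use only that $b$ does not vanish identically on the diagonal. Shrink $X$ so that $b\cQ=0$, and put
\[
b_k(\bs)=b(\bs-\one)\,b(\bs-2\one)\cdots b(\bs-k\one).
\]
By substitution, $b(\bs-j\one)$ multiplies $\shD_X[\bs]\bff^{\bs-j\one}$ into $\shD_X[\bs]\bff^{\bs-(j-1)\one}$. These modules exhaust $\cL$. Hence every germ $v$ of $\cL$ satisfies
\begin{equation}\label{eq:clear}
b_kv\in\cM\quad\text{for all }k\gg0.
\end{equation}

\subsection{The relative characteristic variety}
The next statement follows from \cite[R\'esultat 1]{Mai}. We prove it so as not to depend on that result. We claim no novelty for the translation argument in the first paragraph, which we believe is also Maisonobe's.

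\begin{prop}[Maisonobe]\label{prop:ch}
Near $x$, the modules $\cM$ and $\cQ$ are bounded by a Lagrangian.
\end{prop}
\begin{proof}
It suffices to treat $\cM$. For $\bv\in\Z^r_{\ge0}$, the submodule $\shD_X[\bs]\bff^{\bs+\bv}\subseteq\cM$ is obtained from $\cM$ by substituting $\bs+\bv$ for $\bs$. So translation by $-\bv$ maps $\Chr(\cM)$ into itself. Since $\Z^r_{\ge0}$ is Zariski dense in $\C^r$, it follows that $\Chr(\cM)=\Lambda\times\C^r$ for some $\Lambda\subseteq T^*X$.

We compute $\Lambda$ on one fiber. Let $G=\gr\cM_x$. Choose $\beta_1,\dots,\beta_r\in\C$ in turn, so that $s_i-\beta_i$ is injective on $G/(s_1-\beta_1,\dots,s_{i-1}-\beta_{i-1})G$. This module has finitely many associated primes, and each excludes at most one value of $\beta_i$. We may therefore also take the $\beta_i$ algebraically independent over the countable field generated by the coefficients of $b$. Then no $b_k$ lies in the ideal $\fm_\beta$ of the point $\beta$.

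An element of $R$ that is injective on an associated graded module is strict for the filtration, so taking its cokernel commutes with $\gr$. Thus $\cH=\cM/\fm_\beta\cM$ satisfies $\gr\cH_x=G/\fm_\beta G$, and its characteristic variety near $x$ is $\Lambda$. By \eqref{eq:clear}, $\cM$ and $\cL$ have the same localization at $\fm_\beta$. Hence
\[\cH=\cL/\fm_\beta\cL=\sO_X[1/f]\bff^\beta.\]
This module is holonomic by (H3), so $\Lambda$ is Lagrangian by (H2).
\end{proof}

\section{Specialization to the diagonal}\label{sec:diag}
\begin{theorem}\label{thm:local}
Let $a\in\C$, let $\fm\subset R$ be the ideal of $\delta(a)$, and assume that $\Tor_1^R(R/\fm,\cM_x)=0$. If $b_{f,x}(a)\ne0$, then $B_{\bff,x}\not\subseteq\fm$.
\end{theorem}
\begin{proof}
Write $M=\cM_x$, and let $I=(s_1-s_r,\dots,s_{r-1}-s_r)$ be the ideal of the diagonal. The Tor group is the first Koszul homology of $M$ for the sequence $s_1-s_r,\dots,s_{r-1}-s_r,s_r-a$. If $v\in M$ and $(s_r-a)v\in IM$, then $v$ is the last entry of a Koszul $1$-cycle. This cycle is a boundary, so $v\in IM$. Thus
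\begin{equation}\label{eq:inj}
s_r-a\ \text{ is injective on }\ M/IM.
\end{equation}

Choose $P(s)\in D[s]$ with $b_{f,x}(s)f^s=P(s)f^{s+1}$, and consider
\[
u=b_{f,x}(s_r)\bff^\bs-P(s_r)\bff^{\bs+\one}\in M.
\]
Its image in $\cL_x/I\cL_x=\sO_{X,x}[1/f][s]f^s$ is zero, so $u\in I\cL_x$. By \eqref{eq:clear}, $b_ku\in IM$ for some $k$. Modulo $I$, the polynomial $b_k$ is nonzero, so it equals $(s_r-a)^eg(s_r)$ with $e\geq0$ and $g(a)\ne0$. Now \eqref{eq:inj} gives $g(s_r)u\in IM$, and hence $u\in\fm M$.

Passing to $\cQ_x$, we find that $b_{f,x}(a)$ times the generator lies in $\fm\cQ_x$. Therefore $\cQ_x=\fm\cQ_x$. By Propositions \ref{prop:ch} and \ref{prop:nak}, some $c\notin\fm$ kills $\cQ_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Away from $(f=0)$, the module $\cM$ is locally $\sO_X[\bs]$ twisted by the automorphism $\partial_i\mapsto\partial_i+\sum_js_j\partial_i(f_j)/f_j$ of $\shD_X[\bs]$. So the closed support of $\mathcal{E}xt^n_{\shD_X[\bs]}(\cM,\shD_X[\bs])$ contains a dense set, and is all of $X$. The hypothesis therefore makes these Ext sheaves vanish in every degree $k>n$.

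Let $a\notin Z(B_f)$, so that $b_{f,x}(a)\ne0$ for all $x$. In the analytic case, Proposition \ref{prop:ch} and Lemma \ref{lem:tor} allow us to apply Theorem \ref{thm:local}. For each $x$ we obtain $c_x\in B_{\bff,x}$ with $c_x(\delta(a))\ne0$.

The same holds in the algebraic case, because $\sO^{\mathrm{an}}_{X,x}$ is faithfully flat over $\sO_{X,x}$. Indeed, tensoring with it takes $\cM_x\subseteq\cL_x$ and $\cQ_x$ to their analytic counterparts, preserves the vanishing of the Ext groups, and leaves $B_{\bff,x}$ and $B_{f,x}$ unchanged.

Each $c_x$ kills $\cQ$ on a neighborhood of $x$, which is Zariski open in the algebraic case. Finitely many of these neighborhoods cover the variety, or the compact set along which the germs are taken. The product of the corresponding $c_x$ lies in $B_\bff$ and is nonzero at $\delta(a)$. Together with \eqref{eq:easy}, this proves the theorem.
\end{proof}

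\begin{remark}
On a noncompact manifold the global ideal $B_\bff$ can be zero, which is why one works with germs. Theorem \ref{thm:main} remains true on any complex manifold for which $B_\bff\ne0$, as we now check.

First, $\cM_x$ is flat over $R$. It suffices to show that $T=\Tor_1^R(R/\fp,\cM_x)$ vanishes for every prime $\fp$, and we use descending induction on $\fp$. Lemma \ref{lem:tor} covers maximal ideals. If $\fp$ is not maximal, then any maximal ideal $\fm$ contains some $g\notin\fp$. By induction $\Tor_1^R(R/(\fp,g),\cM_x)=0$, so $T=gT=\fm T$. As $\fm$ is arbitrary, Proposition \ref{prop:nak} gives $T=0$.

By substitution, $M'=A\bff^{\bs+\one}$ is flat too. If $cc_1,cc_2\in B_{\bff,x}$ with $c_1,c_2$ nonzero and coprime, then
\[cc_1c_2\bff^\bs\in c_1M'\cap c_2M'=c_1c_2M',\]
so $c\in B_{\bff,x}$. Thus each $B_{\bff,x}$ is principal, and its generator divides a fixed nonzero element of $B_\bff$. Only finitely many ideals $B_{\bff,x}$ can occur, and this replaces the finite cover in the proof above.
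\end{remark}

\end{document}
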